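\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{ntheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\ol{\overline}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\title[Residual finiteness of free quantum group algebras]
{A direct proof of residual finiteness for free quantum group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

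\begin{abstract}
We give a short proof of Chirvasitu's theorem that the free unitary and free orthogonal Hopf $*$-algebras $A_u(n)$ and $B_u(n)$ are separated by their finite-dimensional $*$-representations. The proof covers every $n$, including $n=3$, and involves no induction on $n$, no free products of algebras and no knowledge of the fusion rules. It comes down to one computation with words in a free group. The only result it takes from the theory of quantum groups is the existence of the faithful Haar state.
\end{abstract}

\maketitle

\section{Introduction}\label{se.intro}

A complex $*$-algebra is \emph{residually finite-dimensional} (RFD) when its $*$-homomorphisms into matrix algebras separate its elements. The group algebra of a free group is the basic example, since the regular representations of the finite quotients of the group suffice. This note deals with the quantum counterparts of that example, the algebras $A_u(n)$ and $B_u(n)$ of Wang and Van Daele \cite{Wan,VDW}.

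The question of whether these have enough finite-dimensional representations arose in So\l tan's work on quantum Bohr compactifications \cite{Sol}. Chirvasitu proved that they are RFD for $n\ne 3$ in \cite[Theorem 3.1]{Chi15}, and refined the argument to include $n=3$ in \cite{Chi20}. Our purpose is to give a simpler proof of the combined result (Theorem~\ref{th.main}):

\begin{ntheorem}
The $*$-algebras $A_u(n)$ and $B_u(n)$ are RFD for every $n\ge 1$.
\end{ntheorem}

The proof in \cite{Chi15,Chi20} is an induction on $n$. Its inductive step relies on Banica's description of the invariant tensors by non-crossing pairings \cite{Ban}, on the linear independence of those pairings, on Schur--Weyl duality, and on the corepresentation theory of free products. The base case uses an embedding of $A_u(2)$ into a free product together with the Exel--Loring theorem \cite{EL}. The passage to $B_u(n)$ uses a second such embedding and a theorem lifting the RFD property along finite extensions of Hopf algebras. A related induction for the orthogonal algebras is carried out by Brannan, Collins and Vergnioux in \cite{BCV}.

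None of these ingredients is needed below. We use the Haar state, the residual finiteness of free groups, and linear algebra.

As in the earlier proofs, the task is to show that a tensor which is invariant in every finite-dimensional representation of $A_u(n)$ is invariant under $A_u(n)$ itself. We test it only against the characters, which form the unitary group $U(n)$, and the diagonal representations, which come from the free group $F_n$. A shortest counterexample yields a $U(n)$-invariant functional on tensors that kills all words of non-trivial degree in $F_n$, as well as all tensors obtained from shorter ones by inserting the canonical invariant. Such a functional vanishes on one particular reduced word. We show that if it vanishes on all words beginning with some prefix of that word, then the same holds for the next shorter prefix. Once the prefix is empty, the functional is zero.

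This descent (Lemmas~\ref{le.step} and~\ref{le.vanish}) is the new part of the paper, and the surrounding ideas are borrowed. That $U(n)$ and $F_n$ suffice is known from \cite[Section 3]{Chi20}, where it is deduced from the induction described above. The reduction to invariant tensors appears in \cite{Chi15,BCV}, and we prove it by the averaging argument of Banica, Franz and Skalski \cite{BFS}. Gradings by non-abelian groups serve as a substitute for weights in \cite{BV,BR}. Passing to vectors killed by all adjacent contractions is standard in the theory of planar algebras \cite{Jon}. Finally, the $2\times 2$ matrices that take us from $A_u(n)$ to $B_u(n)$ are those used by Bichon and Dubois-Violette \cite{BDV} for half-commutative algebras.

Section~\ref{se.prel} fixes notation and proves the criterion for residual finite-dimensionality. Section~\ref{se.main} proves the theorem and closes with two consequences.

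\section{Preliminaries}\label{se.prel}

Algebras are complex and unital. A \emph{representation} always means a unital $*$-homomorphism into some $M_d(\bC)$. We write $\tr$ for the normalized trace on a matrix algebra, and inner products are linear in the second variable.

\subsection{CQG algebras and the Haar state}

A \emph{unitary corepresentation} of a Hopf $*$-algebra $H$ is a unitary matrix $w=(w_{ij})\in M_\ell(H)$ with $\Delta(w_{ij})=\sum_p w_{ip}\otimes w_{pj}$. Its space of \emph{fixed vectors} is
\[
 \Fix(w)=\Big\{\xi\in\bC^\ell\ :\ \sum_j w_{ij}\xi_j=\xi_i1\ \text{ for all }i\Big\}.
\]
One calls $H$ a \emph{CQG algebra} if it is spanned by the entries of its unitary corepresentations. We need one standard fact about such algebras (see \cite{Wor,DK} or \cite[Chapter 11]{KS}).

\begin{theorem}\label{th.haar}
A CQG algebra $H$ has a linear functional $h$, the \emph{Haar state}, with the following properties: $h(a^*a)>0$ for all $a\ne 0$, and for every unitary corepresentation $w$ the scalar matrix $(h(w_{ij}))$ is the orthogonal projection onto $\Fix(w)$.
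\end{theorem}

\begin{example}
The CQG algebra $A=A_u(n)$ is the universal $*$-algebra on generators $u_{ij}$, $1\le i,j\le n$, such that $u=(u_{ij})$ and $\ol u=(u_{ij}^*)$ are unitary. Its comultiplication makes both matrices into corepresentations.

Put $u^+=u$ and $u^-=\ol u$. Each sequence of signs $\eps=(\eps_1,\dots,\eps_k)$ gives a unitary corepresentation $u^\eps$ on $(\bC^n)^{\otimes k}$, with entries
\[
 u^\eps_{i_1\dots i_k,\,j_1\dots j_k}=u^{\eps_1}_{i_1j_1}\cdots u^{\eps_k}_{i_kj_k}.
\]
For $k=0$ this is the $1\times 1$ matrix $1$. The entries of the $u^\eps$ span $A$.
\end{example}

\begin{example}
The CQG algebra $B=B_u(n)$ is the quotient of $A$ by the relations $u_{ij}=u_{ij}^*$. We write $v_{ij}$ for the image of $u_{ij}$. The image of $u^\eps$ depends only on the length $k$ of $\eps$, and is denoted by $v^{\otimes k}$. The entries of the $v^{\otimes k}$ span $B$.
\end{example}

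\subsection{Residually finite-dimensional CQG algebras and fixed vectors}

Let $w\in M_\ell(H)$ be a unitary corepresentation of a CQG algebra $H$.

\begin{definition}
For a representation $\pi$ of $H$, let
\[
 \Fix_\pi(w)=\Big\{\xi\in\bC^\ell\ :\ \sum_j \pi(w_{ij})\xi_j=\xi_i1\ \text{ for all }i\Big\}.
\]
A vector is \emph{weakly fixed} by $w$ if it lies in $\Fix_\pi(w)$ for every $\pi$.
\end{definition}

Fixed vectors are clearly weakly fixed. The converse is what allows one to recover $h$ from representations, by the following argument from \cite[Theorem 3.2]{BFS}. Define the tensor powers of $\pi$ to be the representations $\pi_1=\pi$ and $\pi_{r+1}=(\pi_r\otimes\pi)\circ\Delta$.

\begin{lemma}\label{le.average}
If $\Fix_\pi(w)=\Fix(w)$, then for all $b$ in the span of the entries of $w$ we have
\begin{equation}\label{eq.average}
 h(b)=\lim_{R\to\infty}\frac1R\sum_{r=1}^R\tr\pi_r(b).
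\end{equation}
\end{lemma}
\begin{proof}
Let $d$ be the dimension of $\pi$, and give $M_d(\bC)$ the inner product $\tr(x^*y)$. The matrix $W=(\pi(w_{ij}))$ acts unitarily on $\bC^\ell\otimes M_d(\bC)$ by left multiplication, and its compression to $\bC^\ell\otimes 1$ is $T=(\tr\pi(w_{ij}))$. Hence $\|T\|\le 1$. Since $W$ preserves norms, $T\xi=\xi$ is equivalent to $W(\xi\otimes 1)=\xi\otimes 1$, that is, to $\xi\in\Fix_\pi(w)=\Fix(w)$.

By the mean ergodic theorem, $\frac1R\sum_{r=1}^RT^r$ therefore converges to the orthogonal projection onto $\Fix(w)$, which is $(h(w_{ij}))$. It remains to note that $T^r=(\tr\pi_r(w_{ij}))$, by the formula for $\Delta(w_{ij})$.
\end{proof}

\begin{corollary}\label{cor.criterion}
Suppose $H$ is spanned by the entries of unitary corepresentations all of whose weakly fixed vectors are fixed. Then $H$ is RFD.
\end{corollary}
\begin{proof}
Let $0\ne a\in H$. Then $a^*a$ is in the span of the entries of a finite direct sum $w$ of such corepresentations, and the weakly fixed vectors of $w$ are again fixed. We have $\Fix_{\pi\oplus\pi'}(w)=\Fix_\pi(w)\cap\Fix_{\pi'}(w)$, so a representation $\pi$ minimizing $\dim\Fix_\pi(w)$ satisfies $\Fix_\pi(w)=\Fix(w)$. As $h(a^*a)>0$, formula \eqref{eq.average} shows that $\pi_r(a)\ne 0$ for some $r$.
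\end{proof}

\section{The free unitary and orthogonal algebras are RFD}\label{se.main}

We now turn to the theorem stated in the introduction.

\begin{theorem}\label{th.main}
Let $n\ge 1$. For every non-zero element $a$ of $A_u(n)$ or of $B_u(n)$, there is a $*$-representation $\pi$ of that algebra on a finite-dimensional Hilbert space with $\pi(a)\ne 0$.
\end{theorem}

For $n=1$ the algebras are $\bC[\bZ]$ and $\bC[\bZ/2\bZ]$, which are separated by their characters. From now on $n\ge 2$. We will verify the hypothesis of Corollary~\ref{cor.criterion}, and we first observe that it is enough to do so for $A$.

\begin{proposition}\label{pr.AtoB}
If the weakly fixed vectors of every $u^\eps$ are fixed, then so are those of every $v^{\otimes k}$.
\end{proposition}
\begin{proof}
Each representation $\pi$ of $A$ gives a representation $\widetilde\pi$ of $B$ by
\[
 \widetilde\pi(v_{ij})=\begin{pmatrix}0&\pi(u_{ij})\\ \pi(u_{ij})^*&0\end{pmatrix}.
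\]
Indeed, these matrices are self-adjoint. The relations $\sum_p v_{ip}v_{jp}=\delta_{ij}$ hold for them because $uu^*=\ol u\,\ol u^*=1$, and the relations $\sum_p v_{pi}v_{pj}=\delta_{ij}$ hold because $\ol u^*\ol u=u^*u=1$.

Let $\eps=(+,-,+,\dots)$ have length $k$. For multi-indices $I,J$, the upper left corner of $\widetilde\pi(v^{\otimes k}_{I,J})$ is $\pi(u^\eps_{I,J})$ if $k$ is even, and $0$ if $k$ is odd. So a vector weakly fixed by $v^{\otimes k}$ is zero when $k$ is odd. When $k$ is even it is weakly fixed by $u^\eps$, hence fixed by $u^\eps$, and hence fixed by its image $v^{\otimes k}$.
\end{proof}

Let $V^+$ and $V^-$ be two copies of $\bC^n$, with standard bases $(e_i)$ and $(f_i)$ respectively. We regard $u^\eps$ as acting on $V^\eps=V^{\eps_1}\otimes\cdots\otimes V^{\eps_k}$. Tensor products of vectors are written by juxtaposition, so that $V^\eps$ has an orthonormal basis of \emph{words} such as $e_1f_3e_2$. Each position in a word carries a sign, prescribed by $\eps$, and an \emph{index} between $1$ and $n$. We use three structures on these spaces.

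\begin{itemize}
\item \emph{The grading.} Let $F_n$ be the free group on $g_1,\dots,g_n$. Put $\deg e_i=g_i$ and $\deg f_i=g_i^{-1}$, and extend multiplicatively to words. This grades $V^\eps$ by $F_n$.

\item \emph{The Lie algebra action.} A matrix $X\in\mathfrak{gl}_n(\bC)$ acts on $V^+$ as $X$, on $V^-$ as $-X^{\mathsf T}$, and on $V^\eps$ by the Leibniz rule. For the matrix units this reads
\[
 E_{pq}\,e_i=\delta_{qi}\,e_p,\qquad E_{pq}\,f_i=-\delta_{pi}\,f_q.
\]

\item \emph{The cups.} Call two positions $s,t$ \emph{linked}, and write $s\sim t$, if $|s-t|=1$ and $\eps_s\ne\eps_t$. When $t\sim t+1$, let $\eps'$ be $\eps$ with these two positions deleted. The \emph{cup} $C_t:V^{\eps'}\to V^\eps$ inserts $\sum_ie_if_i$ or $\sum_if_ie_i$, as the signs require, in positions $t$ and $t+1$.
\end{itemize}

A word is \emph{reduced} if no two linked positions carry the same index. This says exactly that it spells a reduced word in $F_n$, so distinct reduced words have distinct degrees. We single out the reduced word $z_1\cdots z_k$, where
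\[
 z_t=\begin{cases}e_1&\text{if }\eps_t=+,\\ f_2&\text{if }\eps_t=-.\end{cases}
\]
The next lemma is the main computation.

\begin{lemma}\label{le.step}
Let $\eps$ have length $m\ge 1$. Let $N\le V^\eps$ be a graded, $\mathfrak{gl}_n(\bC)$-stable subspace containing the images of all cups. If $N$ contains $z=z_1\cdots z_m$, then it contains $z_1\cdots z_{m-1}\,y$ for every $y\in V^{\eps_m}$.
\end{lemma}
\begin{proof}
Write $\equiv$ for congruence modulo $N$. For positions $s\ne t$ and $3\le i\le n$, consider the following modifications of $z$:
\begin{align*}
 a_t&:\quad\text{the index in position $t$ is switched from $1$ to $2$, or from $2$ to $1$;}\\
 b^i_t&:\quad\text{the index in position $t$ is replaced by $i$;}\\
 c^i_{st}&:\quad\text{the indices in positions $s$ and $t$ are both replaced by $i$.}
\end{align*}
We must show that $N$ contains $a_m$ and all $b^i_m$.

If $s\sim t$, then $z$ carries the indices $1$ and $2$ in these two positions. Making both indices $1$, or both $2$, gives the words $a_s$ and $a_t$ in some order. Since $N$ contains the images of the cups,
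\begin{equation}\label{eq.cup}
 a_s+a_t+\sum_{i=3}^n c^i_{st}\equiv 0\qquad\text{whenever }s\sim t.
\end{equation}

\emph{The case $n\ge 3$.} For $i\ge 3$, the matrix $L_i=E_{i1}-E_{2i}$ acts by
\[
 e_1\mapsto e_i\mapsto -e_2,\qquad f_2\mapsto f_i\mapsto -f_1.
\]
Thus $N$ contains $L_iz=\sum_t b^i_t$. The summands are distinct reduced words and $N$ is graded, so every $b^i_t$ lies in $N$. Applying $L_i$ once more, we find that $N$ contains
\[
 L_ib^i_t=-a_t+\sum_{s\ne t}c^i_{st}.
\]
The degree of $a_t$ belongs to the subgroup $\langle g_1,g_2\rangle$. So does the degree of $c^i_{st}$ when $s\sim t$, because the two letters of index $i$ cancel. When $s\not\sim t$ the word $c^i_{st}$ is reduced and involves the index $i$, so its degree lies outside that subgroup. Keeping only the components with degree in $\langle g_1,g_2\rangle$, we get
\[
 a_t\equiv\sum_{s\sim t}c^i_{st}.
\]
Summing over $i=3,\dots,n$ and using \eqref{eq.cup} gives
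\[
 (n-2)\,a_t+\sum_{s\sim t}(a_t+a_s)\equiv 0,\qquad 1\le t\le m.
\]
In the matrix of this linear system, each diagonal entry exceeds the sum of the absolute values of the other entries in its row by $n-2>0$. Such a matrix is invertible, so all $a_t$ lie in $N$.

\emph{The case $n=2$.} There are no $b^i_t$ or $c^i_{st}$, and \eqref{eq.cup} says that $\eps_sa_s\equiv\eps_ta_t$ for $s\sim t$. The subspace $N$ contains $E_{21}z=\sum_t\eps_ta_t$, and hence also its homogeneous component
\begin{equation}\label{eq.two}
 \sum_{t\in S}\eps_ta_t,\qquad S=\{t:\deg a_t=\deg a_m\}.
\end{equation}
Use the free generators $\gamma_+=g_1$ and $\gamma_-=g_2^{-1}$ of $F_2$. The letter $z_t$ has degree $\gamma_{\eps_t}$, and the letter replacing it in $a_t$ has degree $\gamma_{-\eps_t}^{-1}$. For $t\in S$ with $t<m$, the equation $\deg a_t=\deg a_m$ therefore rearranges to
\[
 \gamma_{\eps_{t+1}}\cdots\gamma_{\eps_m}\,\gamma_{-\eps_m}=\gamma_{-\eps_t}\,\gamma_{\eps_t}\cdots\gamma_{\eps_{m-1}}.
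\]
Neither side involves inverses, so the two sides agree letter by letter. This gives $\eps_{t+1}=-\eps_t$, and $\eps_{s+2}=\eps_s$ for $t\le s\le m-2$. Consequently $t\sim t+1\sim\dots\sim m$, and $\eps_ta_t\equiv\eps_ma_m$. The element \eqref{eq.two} of $N$ is thus congruent to $|S|\,\eps_ma_m$. Since $m\in S$, it follows that $a_m\in N$.
\end{proof}

Applying this repeatedly removes the letters of $z_1\cdots z_k$ one at a time.

\begin{lemma}\label{le.vanish}
Let $\eps$ have length $k\ge 1$, and let $\varphi$ be a linear functional on $V^\eps$ that vanishes on
\begin{enumerate}
\item[(a)] every word of degree different from $1$;
\item[(b)] the image of every $X\in\mathfrak{gl}_n(\bC)$;
\item[(c)] the image of every cup.
\end{enumerate}
Then $\varphi=0$.
\end{lemma}
\begin{proof}
For $0\le m\le k$ put
\[
 N_m=\big\{x\in V^{(\eps_1,\dots,\eps_m)}\ :\ \varphi(xy)=0\text{ for all }y\in V^{(\eps_{m+1},\dots,\eps_k)}\big\}.
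\]
This subspace is graded. Indeed, let $x_g$ be the degree $g$ component of $x\in N_m$ and let $y$ be a word. By (a), $\varphi(x_gy)$ vanishes if $\deg y\ne g^{-1}$, and otherwise it equals $\varphi(xy)=0$. Next, $N_m$ is $\mathfrak{gl}_n(\bC)$-stable, since $\varphi((Xx)y)=-\varphi(x(Xy))$ by (b). Finally, it contains the images of the cups by (c).

The word $z_1\cdots z_k$ is reduced and non-empty, so it lies in $N_k$ by (a). If $m\ge 1$ and $z_1\cdots z_m\in N_m$, then Lemma~\ref{le.step} gives $z_1\cdots z_{m-1}V^{\eps_m}\subseteq N_m$, which means that $z_1\cdots z_{m-1}\in N_{m-1}$. After $k$ steps the empty word lies in $N_0$, and this says that $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
By Corollary~\ref{cor.criterion} and Proposition~\ref{pr.AtoB}, it suffices to show that a vector $\xi\in V^\eps$ weakly fixed by $u^\eps$ is fixed. We use induction on the length $k$ of $\eps$, the case $k=0$ being trivial. After subtracting a fixed vector we may assume that $\xi\perp\Fix(u^\eps)$. We check that $\varphi=\langle\xi,\,\cdot\,\rangle$ satisfies the three conditions of Lemma~\ref{le.vanish}.

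(a) A finite-dimensional unitary representation $\rho$ of $F_n$ gives a representation $u_{ij}\mapsto\delta_{ij}\rho(g_i)$ of $A$. It sends $u^\eps$ to the diagonal matrix with entry $\rho(\deg x)$ at the word $x$. The coordinates of $\xi$ therefore satisfy $\rho(\deg x)\,\xi_x=\xi_x1$. If $\deg x\ne 1$, the residual finiteness of $F_n$ provides a $\rho$ with $\rho(\deg x)\ne 1$, so $\xi_x=0$.

(b) Each $U\in U(n)$ gives a character $u_{ij}\mapsto U_{ij}$ of $A$. Hence $\xi$, and with it $\varphi$, is invariant under $U(n)$ acting by $U$ on $V^+$ and by $\ol U$ on $V^-$. Differentiating gives (b) for skew-Hermitian $X$, since then $\ol X=-X^{\mathsf T}$. These matrices span $\mathfrak{gl}_n(\bC)$ over $\bC$.

(c) The relations $\sum_pu_{ip}u_{jp}^*=\delta_{ij}=\sum_pu_{ip}^*u_{jp}$ show that every cup satisfies $u^\eps C_t=C_tu^{\eps'}$. As $u^\eps$ and $u^{\eps'}$ are unitary, we also have $C_t^*u^\eps=u^{\eps'}C_t^*$. By the second identity $\eta=C_t^*\xi$ is weakly fixed, and so it is fixed by the induction hypothesis. By the first identity $C_t\eta$ is then fixed, whence $\|\eta\|^2=\langle\xi,C_t\eta\rangle=0$. Thus $\varphi\circ C_t=\langle\eta,\,\cdot\,\rangle=0$.

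Lemma~\ref{le.vanish} now gives $\xi=0$.
\end{proof}

\begin{remark}
The same induction works with $\Fix(u^\eps)$ replaced by the span of the non-crossing pairings, meaning the tensors obtained from the empty word by applying cups. It then shows that these pairings span the weakly fixed vectors, and in particular the fixed ones. Banica's description of the invariants \cite{Ban}, an input to the earlier proofs, is thus a by-product of this one.
\end{remark}

\subsection{On maximal almost periodicity and inner unitarity}

As explained in \cite[\S 3.1]{Chi15}, Theorem~\ref{th.main} implies that the discrete quantum groups with group algebras $A_u(n)$ and $B_u(n)$ are maximal almost periodic in the sense of \cite{Sol}.

The proof also gives a stronger finiteness property at no extra cost. Following \cite{AB}, call a Hopf $*$-algebra \emph{inner unitary} if it has a representation that annihilates no non-zero Hopf $*$-ideal. The statement below is known: see \cite[Theorem 4.9]{BEHY} for $B_u(n)$ with $n\ne 3$, and \cite[Examples 3.15 and 3.16]{Kit} for the general case, which is derived there from \cite{Chi20}.

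\begin{corollary}
For $n\ge 2$, each of $A_u(n)$ and $B_u(n)$ is separated by the tensor powers of a single representation. In particular, both are inner unitary.
\end{corollary}
\begin{proof}
Choose finitely many matrices generating a dense subgroup of $U(n)$, and one of the classical embeddings $\rho:F_n\to SO(3)$. Let $\pi$ be the direct sum of the corresponding characters and diagonal representation of $A$. Steps (a)--(c) above remain valid with $\Fix_\pi$ in place of the space of weakly fixed vectors, so $\Fix_\pi(u^\eps)=\Fix(u^\eps)$ for all $\eps$. The proof of Proposition~\ref{pr.AtoB} then gives $\Fix_{\widetilde\pi}(v^{\otimes k})=\Fix(v^{\otimes k})$ for all $k$.

Hence \eqref{eq.average} holds on all of $A$ for $\pi$, and on all of $B$ for $\widetilde\pi$. Taking $b=a^*a$ proves the first claim. For the second, a Hopf ideal annihilated by a representation is annihilated by all of its tensor powers.
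\end{proof}

\end{document}
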